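\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\title[Focusing NLS with homogeneous Gaussian data]{Non-existence and large amplitude results for focusing nonlinear Schr\"odinger equations with homogeneous Gaussian data and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The focusing cubic Schr\"odinger equation in dimensions two and three is considered with a regular, spatially homogeneous Gaussian initial datum. Such a datum grows like the square root of a logarithm. It is proved that, if its spectrum does not decay too fast, almost surely no classical solution with polylogarithmic growth exists on any time interval, however weak the nonlinearity. The proof rests on a deterministic collapse criterion which allows a non-decaying background and assumes nothing outside a large ball. An application to wave turbulence on a torus of size $L$ with coupling $\alpha$ is given. For every spectrum, a transition from small solutions to blow-up or very large solutions takes place when $\alpha\log L$ is of order one.
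\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This article deals with the focusing cubic nonlinear Schr\"odinger (NLS) equation when the initial wave is a random field which fills the whole space. The equation is
\begin{equation}\label{nls}
i\p_tu+\Delta u+|u|^2u=0,\qquad x\in\R^d,\quad d\in\{2,3\}.
\end{equation}
It models the self-focusing of light when $d=2$ and the collapse of Langmuir waves when $d=3$. The initial datum is $u(0)=\sqrt\alpha\,G$, where $G$ is a centered complex Gaussian field with
$$\E\big[G(x)\overline{G(y)}\big]=(2\pi)^{-d}\int_{\R^d}e^{i\xi\cdot(x-y)}n(\xi)\,d\xi .$$
The function $n$ is the spectrum. After division of $u$ by $\sqrt\alpha$, the parameter $\alpha>0$ becomes the strength of the nonlinearity. This Cauchy problem is the starting point of the theory of wave turbulence. The datum is regular but unbounded: its size on a ball of radius $L$ is of order $(\log L)^{1/2}$.

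For decaying data the situation is well understood. Solutions with finite variance and negative energy blow up in finite time \cite{Gl}. Finite variance may be replaced by radial symmetry \cite{OT}, and both assumptions have recently been removed for solutions of finite mass, see \cite{Ya,A1,A2}. For data which are bounded together with sufficiently many derivatives, the equation is locally well posed \cite{BO}; see also \cite{DSS}. The existence time so obtained shrinks to zero as the bound grows, so this theory says nothing about $G$.

In \cite{DH}, the wave kinetic equation is derived in dimension $d\ge3$, on a torus of size $L$, for the scaling laws $\alpha=L^{-\gamma}$ with $0<\gamma<1$. The endpoint $\gamma=0$ consists in letting $L$ go to infinity first, and leads to the above problem. It is pointed out in the introduction of \cite{DH} that no solution theory is known for such data, and that this endpoint does not seem compatible with the continuum setting. On a lattice the infinite volume dynamics does exist \cite{LS,Vu}. In the continuum, positive results concern the defocusing equation: see \cite{Bo,BS} for Gibbs measures on the line and \cite{Du} for homogeneous random data. On the negative side, blow-up with positive probability is known for a spatially localized noise \cite{dBD}, and for Gaussian data for a supercritical equation on a fixed torus \cite{OA}. The probabilistic ill-posedness studied in \cite{OTz} is caused by low regularity. Instantaneous explosion under a homogeneous noise is known for parabolic equations \cite{FKN}, where comparison principles are available.

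Here the question of local solvability is answered negatively for the focusing equation. It is shown in Theorem \ref{t2} that, almost surely, there is no $T>0$ and no classical solution on $[0,T]\times\R^d$ whose first three derivatives grow at most like a power of $\log|x|$. This holds for every $\alpha>0$, under a lower bound on the spectrum which allows $C^\infty$ fields. In particular there is no homogeneous solution with stretched exponential moments. On large tori no lower bound on the spectrum is needed, and Theorem \ref{t3} locates the transition at $\alpha$ of order $1/\log L$. The kinetic equation does not depend on the sign of the nonlinearity, so it cannot detect this phenomenon. To our knowledge these are the first non-existence results for NLS with regular homogeneous Gaussian data.

By the Cameron--Martin formula, the field $G$ contains, far away, very narrow bumps of negative energy. The difficulty is to show that such a bump really collapses. The speed of propagation is infinite. The surrounding field has infinite mass and energy, and it feeds the bump, so that Glassey's argument does not apply. We subtract an exact background solution and estimate the remainder by virial inequalities with bounded weights. In dimension three the weight has to follow the solution. The idea of a directional weight which depends monotonically on the marginal of the mass, is flattened only on slices of small mass, and is averaged over a threshold, is due to Yang \cite{Ya}; see also \cite{A1}. Since the mass of the remainder is not conserved, we construct a variant which is compactly supported and depends on the marginal in a Lipschitz way.

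The scope of the results should be made clear. They do not exclude solutions of much faster growth, for example polynomial. On the torus they give blow-up or very large growth, without deciding between the two. They say nothing about the defocusing equation.

Section \ref{s2} contains the notations and preliminary results on the background, on the datum and on the virial weights. The deterministic criterion is proved in Section \ref{s3} and the non-existence theorem in Section \ref{s4}. Section \ref{s5} gives the application to wave turbulence.

\section{Notations and preliminary results}\label{s2}

The ball of center $y$ and radius $r$ is denoted by $B(y,r)$. We set $B_r=B(0,r)$ and $Q_L=[-L/2,L/2)^d$. The $C^k$ norm is the supremum of the derivatives of order at most $k$, and $\|\cdot\|_p$ is the $L^p$ norm. A \emph{classical solution} on $[0,T]\times\Omega$ is a solution of \eqref{nls} which belongs to $C([0,T];C^3_{loc}(\Omega))$. We write $a\lesssim b$ for $a\le Cb$, and
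$$M(w)=\|w\|_2^2,\quad K(w)=\|\nabla w\|_2^2,\quad U(w)=\|w\|_4^4,\quad V(w)=\|xw\|_2^2,$$
$$E(w)=K(w)-\tfrac12U(w),\qquad j(w)=2\im(\bar w\nabla w),$$
$$N(b,v)=|b+v|^2(b+v)-|b|^2b .$$
If $i\p_tw+\Delta w+|w|^2w=f$, then
\begin{align}
\p_t|w|^2+\operatorname{div}j&=2\im(\bar wf),\label{mass}\\
\p_tj_k+4\sum_l\p_l\re(\p_k\bar w\,\p_lw)-\p_k\big(\Delta|w|^2+|w|^4\big)&=2\re(\bar f\p_kw-\bar w\p_kf).\label{mom}
\end{align}
Finally we set
$$q=1\ \text{ if }d=3,\qquad q=7\ \text{ if }d=2 .$$

\subsection{Properties of small bounded solutions}

\begin{lmm}\label{l1}
For every $T>0$ there is $\delta_T>0$ such that, if $\|b_0\|_{C^8(\R^d)}\le\delta_T$, then \eqref{nls} has a solution $b\in C([0,T];C^4(\R^d))$ with $b(0)=b_0$ and
$$\sup_{t\le T}\big(\|b(t)\|_{C^4}+\|\p_tb(t)\|_{C^2}\big)\le C_T\|b_0\|_{C^8}.$$
If $b_0$ is periodic, so is $b$.
\end{lmm}

\begin{proof}
Let $Y$ be the modulation space with norm $\sum_{m\in\Z^d}\langle m\rangle^4\|\Box_mf\|_\infty$, where $\Box_m$ is a smooth partition of frequencies into unit cubes. It is a Banach algebra stable by conjugation, and $e^{it\Delta}$ is a strongly continuous group on $Y$ of norm at most $C\langle t\rangle^{d/2}$, see \cite{BO}. Since $\|\Box_mf\|_\infty\lesssim\langle m\rangle^{-8}\|f\|_{C^8}$ and $d\le3$, we have $\|f\|_{C^4}\lesssim\|f\|_Y\lesssim\|f\|_{C^8}$. The Duhamel map is therefore a contraction on a small ball of $C([0,T];Y)$. Periodicity follows from the uniqueness of the fixed point.
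\end{proof}

\subsection{Statistical properties of the initial datum}

Let $W$ be a complex white noise on $\R^d$. Throughout the article $G=\kappa*W$, where $\kappa\in C^{10}(\R^d)$ is not identically zero and
\begin{equation}\label{kappa}
|\p^\beta\kappa(x)|\le C\langle x\rangle^{-d-1},\qquad|\beta|\le10 .
\end{equation}
The spectrum is $n=|\hat\kappa|^2$. Let $W_L$ be the periodic extension of the restriction of $W$ to $Q_L$, and let $W_\infty=W$. The periodic field
\begin{equation}\label{GL}
G_L(x)=\kappa*W_L(x)=L^{-d/2}\sum_{\xi\in(2\pi/L)\Z^d}\hat\kappa(\xi)\,g_\xi\,e^{i\xi\cdot x},
\end{equation}
in which the $g_\xi$ are independent standard complex Gaussian variables, is the usual datum of wave turbulence.

Set $|f|_*=\max_{|\beta|\le10}\sup_x\langle x\rangle^{d+1/2}|\p^\beta f(x)|$. Uniformly in $1\le L\le\infty$, the derivatives of $f*W_L$ of order at most $10$ have variance at most $C|f|_*^2$. Jensen's inequality then gives $\E\exp(c|f|_*^{-2}\|f*W_L\|_{H^{10}(B(y,1))}^2)\le2$. By the Sobolev embedding and a union bound,
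\begin{equation}\label{tail}
\PP\big(\|f*W_L\|_{C^8(B_r)}>\eta\big)\le Cr^d\exp\big(-c\eta^2/|f|_*^2\big),\qquad r\ge1 .
\end{equation}

\begin{lmm}\label{l2}
There are constants $C_1,L_0,c$, depending only on $\kappa$, with the following property. Let $L\ge L_0$, $1\le r\le L^{1/2}$, and $h\in L^2(\R^d)$ with $\|h\|_2^2\le\frac12\log L$. With probability at least $1-\exp(-cL^{1/2})$, there is $y$ such that $B(y,r)\subset Q_L$ and
$$\|G(y+\cdot)-\kappa*h\|_{C^8(B_r)}\le C_1(\log2r)^{1/2}.$$
The same holds with $G_L$ in place of $G$.
\end{lmm}

\begin{proof}
Let $D=L^{1/2}$ and let $\kappa_D$ be a smooth truncation of $\kappa$, supported in $B_D$ and equal to $\kappa$ on $B_{D/2}$. Then $|\kappa_D|_*\lesssim1$ and $|\kappa-\kappa_D|_*\lesssim D^{-1/2}$. By \eqref{tail}, we can take $\eta=C(\log2r)^{1/2}\ge1$ such that the event $\mathcal C=\{\|\kappa_D*W\|_{C^8(B_r)}\le\eta\}$ has probability at least $1/2$. This event is symmetric, so the Cameron--Martin formula gives
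$$\PP\big(\|\kappa_D*(W-h)\|_{C^8(B_r)}\le\eta\big)=e^{-\|h\|_2^2}\,\E\big[1_{\mathcal C}\cosh(2\re\langle W,h\rangle)\big]\ge\tfrac12L^{-1/2}.$$
The translate of this event by $y$ depends only on the noise in $B(y,2D)$. The cube $Q_L$ contains at least $cL$ disjoint balls of radius $2D$. One of the corresponding independent events thus occurs, except with probability $\exp(-cL^{1/2})$. On such a ball $B(y,r)$ we have $\kappa_D*W=\kappa_D*W_L$.

It remains to remove the truncation. For large $L$ we have $\|(\kappa-\kappa_D)*h\|_{C^8}\lesssim D^{-1/2}\|h\|_2$, which is less than $1$. By \eqref{tail}, the $C^8(Q_L)$ norms of $(\kappa-\kappa_D)*W$ and $(\kappa-\kappa_D)*W_L$ are at most $1$, except with probability $CL^d\exp(-cD)$.
\end{proof}

\subsection{Dependence on distant perturbations}

Weighted estimates of the difference of two solutions are used for the defocusing equation in \cite{Bo,BS}. In our case one of the two solutions may be large, and Gronwall's lemma would lose an exponential of its size. A receding weight avoids this loss.

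\begin{lmm}\label{l3}
Let $T>0$ and let $r$ be large enough, depending on $T$. Let $u$ and $b$ be classical solutions on $[0,T]\times\overline{B_r}$ which coincide at $t=0$. Suppose that $|b|\le1$ and that both $C^3$ norms are at most $\Theta$, where $1\le\Theta\le r^{1/4}$. Then, for $t\le T$, the difference $w=u-b$ satisfies $|w|\le1$ on $B_{r/2}$ and
$$\|w(t)\|_{H^k(B_{r/2})}\le C_T\,\Theta\,r^{d/2-3+k},\qquad k=0,1,2 .$$
\end{lmm}

\begin{proof}
Let $\omega=(1-t/(2T)-|x|^2/r^2)_+$ and $a_k=\|\omega^{3-k}\nabla^kw\|_2$ for $k\le2$. Let $B=C\Theta r^{d/2}$ be a bound for the $H^3(B_r)$ norm of $w$. Integration by parts gives
$$a_1^2\lesssim a_0a_2+a_0B/r,\qquad a_2^2\lesssim a_1B+a_2B/r .$$
Hence $a_1\lesssim a_0^{2/3}B^{1/3}+(a_0B/r)^{1/2}$, and by Young's inequality $a_0a_1/r\lesssim a_0^2+B^2r^{-6}$. We have $i\p_tw+\Delta w+N(b,w)=0$ and $|\im(\bar wN(b,w))|\lesssim|w|^2+|w|^3$. Therefore
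$$\frac d{dt}a_0^2\le\int\omega^5|w|^2\Big(-\frac3T+C\omega(1+|w|)\Big)dx+Ca_0^2+CB^2r^{-6}.$$
The integrand is nonpositive where $\omega\le\omega_0=c_T/\Theta$, with $c_T<1/8$ small. Suppose that $|w|>1$ at a point where $\omega>\omega_0$. Then $|w|\ge1/2$ and $\omega\ge\omega_0/2$ on a ball of radius $c/\Theta$, so that $a_0^2\ge c_T'\Theta^{-9}$. As long as $a_0^2<c_T'\Theta^{-9}$, the integral is thus at most $Ca_0^2$, and Gronwall's lemma gives $a_0^2\le C_T\Theta^2r^{d-6}$.

Since $\Theta^{11}r^{-3}\le r^{-1/4}$, this bound stays below $c_T'\Theta^{-9}$ for large $r$, and it holds on the whole of $[0,T]$. On $B_{r/2}$ we have $\omega\ge1/4$. This gives $|w|\le1$ and the case $k=0$. The other cases follow by interpolation with the $H^3$ norm.
\end{proof}

\subsection{A family of virial weights}\label{s24}

This subsection is used only for $d=3$. Let $\mu$ be a smooth probability density supported in an interval $[\theta_0,\theta_1]\subset(0,\infty)$. For a real function $\vr\in C_c(\R)$ and $\theta>0$, set
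$$A(x,y)=2\int_0^1(1-\tau)\vr(x+\tau(y-x))\,d\tau,\quad\vr^*(x)=\sup_yA(x,y),\quad O_\theta=\{\vr^*>\theta\}.$$
The function $\vr^*$ is continuous and $\vr^*\ge\vr$. Since $|A(x,y)|\le2\|\vr\|_1/|y-x|$, the open set $O_\theta$ is bounded.

Let $\Gamma''=\vr-\theta$ and let $\Gamma^\#$ be the least concave majorant of $\Gamma$. By Taylor's formula, $\vr^*(x)\le\theta$ if and only if $\Gamma$ lies below its tangent at $x$. Hence $O_\theta=\{\Gamma<\Gamma^\#\}$. On a component $I=(x_-,x_+)$ of $O_\theta$, the function $\Gamma^\#$ is affine and tangent to $\Gamma$ at both ends. This means that
\begin{equation}\label{tang}
A(x_-,x_+)=A(x_+,x_-)=\theta,\qquad\int_I(\vr-\theta)=\int_Ix(\vr-\theta)=0 .
\end{equation}
In particular $|O_\theta|\le\|\vr\|_1/\theta$.

For a bounded interval $I=(x_-,x_+)$ let $g_I=(x-x_-)(x_+-x)1_I$. Let $g_\theta$ be the sum of the $g_I$ over the components of $O_\theta$, and define
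$$\cS_\theta(\vr)=\int g_\theta(\vr-\theta),\qquad\cS(\vr)=\int\cS_\theta(\vr)\mu(\theta)\,d\theta,\qquad g[\vr]=\int g_\theta\,\mu(\theta)\,d\theta .$$
For any $I$, the integral $\int g_I\Gamma''$ is twice the integral over $I$ of the chord of $\Gamma$ minus $\Gamma$. Consequently $\cS_\theta(\vr)=2\int(\Gamma^\#-\Gamma)$, and this is the maximum of $\sum_I\int g_I(\vr-\theta)$ over all bounded families of disjoint intervals.

\begin{lmm}\label{l4}
Let $\vr,\tilde\vr,s\in C_c(\R)$ have $L^1$ norms at most $M_1$. With a constant $C$ depending only on $M_1$ and $\mu$,
\begin{gather}
\|g[\vr]\|_\infty+\|g[\vr]'\|_\infty\le C,\qquad\|g[\tilde\vr]-g[\vr]\|_\infty\le C\|\tilde\vr-\vr\|_1,\label{w1}\\
0\le\cS(\tilde\vr)-\cS(\vr)-\int g[\vr](\tilde\vr-\vr)\le C\|\tilde\vr-\vr\|_1^2,\label{w2}\\
\int\big(g[\tilde\vr]-g[\vr]\big)(\tilde\vr-\vr-s)\ge-C\|s\|_1^2.\label{w3}
\end{gather}
If $\vr\ge0$, then with $c_\mu=\frac1{12}\int\theta^{-2}\mu(\theta)\,d\theta$,
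\begin{equation}\label{w4}
0\le c_\mu\|\vr\|_1^3-\cS(\vr)\le\int x^2\vr,\qquad\int(g[\vr]')^2\vr\le4\int x^2\vr .
\end{equation}
\end{lmm}

\begin{proof}
\textbf{Step 1:} the bounds \eqref{w1}. The first one follows from $|O_\theta|\le M_1/\theta_0$. For the second one, we compare both functions with their maximum, and may thus assume that $\vr\le\tilde\vr$. Then $O_\theta\subset\tilde O_\theta$. Let $\varepsilon=\|\tilde\vr-\vr\|_1>0$ and fix a point $z$. Let $\ell(\theta)\le\tilde\ell(\theta)$ be the lengths of the components of $O_\theta$ and $\tilde O_\theta$ containing $z$, or zero if there is none. They are nonincreasing in $\theta$, and
$$0\le\tilde g_\theta(z)-g_\theta(z)\le\tilde\ell(\theta)^2-\ell(\theta)^2 .$$

We claim that if $\tilde\ell(\theta)>y>0$ and $\theta'=\theta-2\varepsilon/y>0$, then $\ell(\theta')>y$. Let $I$ be the component of $\tilde O_\theta$ containing $z$, and let $k$ be the Dirichlet Green function of $I$. It satisfies $0\le k(x,\cdot)\le g_I(x)/|I|$ and $\int_Ik(x,\cdot)=g_I(x)/2$. For $x\in I$,
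$$\int_Ik(x,\cdot)(\vr-\theta')\ge\int_Ik(x,\cdot)(\tilde\vr-\theta)+\varepsilon g_I(x)\Big(\frac1y-\frac1{|I|}\Big)>0 .$$
The left side is the chord minus the function, for a second primitive of $\vr-\theta'$. Hence $I\subset O_{\theta'}$, which proves the claim.

It follows that the set $\{\theta:\ell(\theta)\le y<\tilde\ell(\theta)\}$ has diameter at most $2\varepsilon/y$. Therefore
$$\int(\tilde\ell^2-\ell^2)\,\mu\,d\theta\le\|\mu\|_\infty\int_0^{2M_1/\theta_0}2y\,\frac{2\varepsilon}y\,dy\le C\varepsilon .$$

\textbf{Step 2:} the convexity inequalities. The lower bound in \eqref{w2} follows from the maximality of $g_\theta$. The upper bound follows from the lower bound with $\vr$ and $\tilde\vr$ exchanged, and from \eqref{w1}. To obtain \eqref{w3}, we use \eqref{w2} three times:
\begin{align*}
\cS(\vr)+\int g[\vr]s+C\|s\|_1^2&\ge\cS(\vr+s)\ge\cS(\tilde\vr)+\int g[\tilde\vr](\vr+s-\tilde\vr)\\
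&\ge\cS(\vr)+\int g[\vr](\tilde\vr-\vr)+\int g[\tilde\vr](\vr+s-\tilde\vr).
\end{align*}

\textbf{Step 3:} nonnegative densities. By \eqref{tang}, a component $I$ of mass $m_I$ has length $m_I/\theta$, and its midpoint $c_I$ is the center of mass of $\vr$ on $I$. Thus
$$\int g_I(\vr-\theta)=\frac{m_I^3}{12\theta^2}-\int_I(x-c_I)^2\vr,\qquad\int(g_I')^2\vr=4\int_I(x-c_I)^2\vr\le4\int_Ix^2\vr .$$
Summing over $I$ and averaging over $\theta$ gives the first and the last inequality of \eqref{w4}. For the middle one, we test with the single interval $(-\rho,\rho)$, where $\rho=\|\vr\|_1/(2\theta)$, and use $g_{(-\rho,\rho)}\ge\rho^2-x^2$.
\end{proof}

\begin{lmm}\label{l5}
For every $\eta>0$, the density $\mu$ can be chosen so that the following holds. If $\vr\in C_c^2(\R)$ is nonnegative and $\sqrt\vr\in H^1$, then $h=g[\vr]''+2$ is a Lipschitz function and
$$0\le h\le3,\qquad h\vr\le\eta,\qquad\Big|\int h\vr''\Big|\le\eta\int\big((\sqrt\vr)'\big)^2 .$$
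\end{lmm}

\begin{proof}
Take $\theta_1=\eta/3$ and $\mu(\theta)=(\Lambda\theta)^{-1}\psi(\Lambda^{-1}\log(\theta/\theta_1))$. Here $\psi$ is a smooth probability density supported in $(-1,0)$ and $\Lambda$ is large. Then $\theta\mu+\theta^2|\mu'|\le C/\Lambda$.

\textbf{Step 1:} a formula for $h$. The function $\vr^*$ is Lipschitz. If it is differentiable at $x$ and the supremum is attained at some $y\ne x$, then
\begin{equation}\label{der}
(\vr^*)'(x)=\p_xA(x,y)=\frac{2(\vr^*(x)-\vr(x))}{y-x}.
\end{equation}
Such a point $y$ exists whenever $\vr^*(x)>\vr(x)$. In particular $\vr^*=\vr$ at the points where $(\vr^*)'=0$.

For almost every $\theta$, the derivative $(\vr^*)'$ exists and is nonzero at every point of $\{\vr^*=\theta\}$. Each such point $x$ is then an endpoint of exactly one component $I$ of $O_\theta$, and all endpoints are of this form. By \eqref{tang} and \eqref{der}, $|I|=2(\vr^*-\vr)(x)/|(\vr^*)'(x)|$. Now
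$$g_\theta''=-2\cdot1_{O_\theta}+\sum_I|I|\,(\delta_{x_-}+\delta_{x_+}).$$
We integrate against $\mu$ and apply the area formula. With $F(\theta)=\int_\theta^\infty\mu$, this gives
$$h=2F(\vr^*)+2(\vr^*-\vr)\,\mu(\vr^*).$$
Hence $h$ is Lipschitz, $0\le h\le2+C/\Lambda$, and $h$ vanishes where $\vr\ge\theta_1$. The first two inequalities follow.

\textbf{Step 2:} the last inequality. Almost everywhere,
$$h'=-2\mu(\vr^*)\vr'+2(\vr^*-\vr)\mu'(\vr^*)(\vr^*)'.$$
Let $\omega=\sqrt\vr$, so that $|\vr'|\le2\sqrt{\vr^*}\,|\omega'|$. Suppose that $\vr^*(x)>\vr(x)$ and let $y$ be as in \eqref{der}. Since $A(x,y)$ is an average of $\vr$, there is a point between $x$ and $y$ at which $\vr\ge\vr^*(x)$. Thus
$$\sqrt{\vr^*(x)}-\omega(x)\le|y-x|\,\mathfrak M\omega'(x),$$
where $\mathfrak M$ is the uncentered maximal operator. By \eqref{der}, $|(\vr^*)'|\le4\sqrt{\vr^*}\,\mathfrak M\omega'$ at $x$. Altogether $|h'\vr'|\le C\Lambda^{-1}|\omega'|(|\omega'|+\mathfrak M\omega')$. We conclude from $\int h\vr''=-\int h'\vr'$ and the boundedness of $\mathfrak M$ on $L^2$.
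\end{proof}

\section{Collapse on a non-decaying background}\label{s3}

For a Schwartz function $\varphi$ we set
$$\mathcal Q_\varphi(t)=V(\varphi)+4t\sqrt{V(\varphi)K(\varphi)}+4t^2E(\varphi).$$
Given $T>0$ and $\varphi_0\ne0$, we have $\mathcal Q_{\varphi}(T)<0$ when $\varphi$ is a sufficiently large multiple of $\varphi_0$.

\begin{thrm}\label{t1}
Let $\varphi$ be a Schwartz function and let $T>0$ satisfy $\mathcal Q_\varphi(T)<0$. There is $R_0$ such that, for $R\ge R_0$, every classical solution $u$ on $[0,T]\times B_R$ with
$$\|u(0)-\varphi\|_{C^8(B_R)}\le(\log R)^{-q}$$
satisfies
$$\sup_{t\le T}\|u(t)\|_{C^3(B_R)}>R^{1/5}.$$
\end{thrm}

No boundary condition is imposed on $u$. The proof occupies the rest of this section. We set $\delta=(\log R)^{-q}$ and $\Theta=R^{1/5}$, and we suppose that the supremum is at most $\Theta$. The constants depend only on $\varphi$ and $T$. The notation $o(1)$ refers to $R\to\infty$ and is uniform in $t$ and $u$. Note that $E(\varphi)<0$.

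\subsection{Subtraction of the background}

Let $\varphi_R$ be a smooth truncation of $\varphi$ to $B_{R/4}$, with $|\varphi_R|\le|\varphi|$. Let $\chi_1$ and $\chi_2$ be smooth cutoffs at scale $R$. The first equals $1$ on $B_{7R/8}$ and is supported in $B_R$. The second equals $1$ on $B_{R/2}$ and is supported in $B_{3R/4}$. The function $b_0=\chi_1(u(0)-\varphi_R)$ has $C^8$ norm at most $C\delta$. Lemma \ref{l1} gives a solution $b$ with $b(0)=b_0$ and
$$\|b(t)\|_{C^4}+\|\p_tb(t)\|_{C^2}\lesssim\delta .$$

The function $v=\chi_2(u-b)$ has compact support and satisfies
\begin{equation}\label{eqv}
i\p_tv+\Delta v+N(b,v)=f_0,\qquad v(0)=\varphi_R,
\end{equation}
where
$$f_0=2\nabla\chi_2\cdot\nabla(u-b)+(u-b)\Delta\chi_2+N(b,v)-\chi_2N(b,u-b)$$
is supported in the annulus $\mathcal A=\{R/2\le|x|\le3R/4\}$. For $y\in\mathcal A$, the data of $u$ and $b$ coincide on $B(y,R/8)$. Lemma \ref{l3} therefore gives $|u-b|\le1$ on $\mathcal A$ and
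$$\|f_0\|_2\lesssim\Theta R^{d/2-3},\qquad\|\p_tv\|_{L^2(\mathcal A)}\lesssim\Theta R^{d/2-1}.$$
Consequently
\begin{equation}\label{err}
\|f_0\|_2+\|f_0\,\p_tv\|_1\lesssim R^{-1/2},\qquad\text{and}\qquad\|f_0\|_1\lesssim R^{-1/2}\ \text{ if }d=2 .
\end{equation}

From now on $M$, $K$, $U$ without argument refer to $v(t)$. For large $R$ we have $K+U\le R^4$. If $0\le F\le R^4$, the Cauchy--Schwarz inequality with the weight $t-\tau+R^{-4}$ gives, for $t\le T$,
\begin{equation}\label{log}
\int_0^tF^{1/2}\,d\tau\lesssim(\log R)^{1/2}\Big(1+\int_0^t(t-\tau)F\,d\tau\Big)^{1/2}.
\end{equation}

\subsection{The case of dimension three}

Let $T_1$ be the largest time in $[0,T]$ up to which $M\le M(\varphi)+1$. We work on $[0,T_1]$ and set
$$Y(t)=\int_0^t(K+U)\,d\tau,\qquad Z(t)=\int_0^tY\,d\tau,\qquad J(t)=\int_0^tU^{1/2}\,d\tau .$$

\textbf{Step 1:} mass and energy. We write \eqref{eqv} as $i\p_tv+\Delta v+|v|^2v=f$. Then $|f|\lesssim\delta(|v|+|v|^2)+|f_0|$, so that $\|f\|_2\lesssim\delta(1+U^{1/2})$. By \eqref{mass},
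\begin{equation}\label{m3}
|M(t)-M(0)|\lesssim\delta(1+J).
\end{equation}
Consider
$$H=K-\int\Big(\tfrac12|b+v|^4-\tfrac12|b|^4-2\re(|b|^2\bar bv)\Big)dx .$$
Since $\|v\|_3^3\le M^{1/2}U^{1/2}$, we have $|H-E(v)|\lesssim\delta(1+U)$. By \eqref{eqv},
$$H'=-2\re\int f_0\,\p_t\bar v+O\Big(\delta\int(|v|^2+|v|^3)\Big)=O(\delta(1+U)).$$
Therefore
\begin{equation}\label{e3}
E(v(t))\le E(\varphi)+o(1)+C\delta(U+Y).
\end{equation}

\textbf{Step 2:} the virial with a fixed weight. For $k=1,2,3$, let $\vr_k$, $m_k$ and $s_k$ be the integrals of $|v|^2$, $j_k(v)$ and $2\im(\bar vf)$ over the planes $\{x_k=y\}$. They are functions of $(t,y)$, and
$$\p_t\vr_k=-\p_ym_k+s_k,\qquad\|s_k\|_1\lesssim\delta(1+U^{1/2}).$$
Let $g_k=g[\vr_k(t)]$ and $h_k=g_k''+2$. By \eqref{mom},
$$\int g_k'\,\p_tm_k\,dy=\int(h_k-2)\sigma_k\,dy+2\re\int\big(2g_k'\bar f\p_kv+g_k''\bar vf\big)dx,$$
where
$$\sigma_k=\int_{\{x_k=y\}}\big(4|\p_kv|^2-|v|^4\big)-\p_y^2\vr_k .$$
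The last integral in the identity is $O(\delta(1+K+U))$, and $-2\sum_k\int\sigma_k=-8K+6U$. The two-dimensional Gagliardo--Nirenberg inequality and the Cauchy--Schwarz inequality give
$$\int_{\{x_k=y\}}|v|^4\lesssim\vr_k\int_{\{x_k=y\}}|\nabla v|^2,\qquad\big(\p_y\sqrt{\vr_k}\big)^2\le\int_{\{x_k=y\}}|\p_kv|^2 .$$
We fix $\mu$ by Lemma \ref{l5}, with an absolute constant $\eta$ so small that $\sum_k\int h_k\sigma_k\ge-K$. Since $-9K+6U=-10E(v)+K+U$, we obtain
\begin{equation}\label{fixed}
\sum_k\int g_k'\,\p_tm_k\ge-10E(v)+K+U-C\delta(1+K+U).
\end{equation}

\textbf{Step 3:} the motion of the weight. Let
$$S=\sum_k\cS(\vr_k),\qquad P=\sum_k\int g_k'm_k=-\sum_k\int g_k\,\p_ym_k .$$
The maps $t\mapsto\vr_k$ and $t\mapsto m_k$ are of class $C^1$ with values in $L^1$. By \eqref{w2},
\begin{equation}\label{Sp}
S'=P+\sum_k\int g_ks_k=P+O\big(\delta(1+U^{1/2})\big).
\end{equation}
By \eqref{w1}, the map $t\mapsto g_k$ is Lipschitz with values in $L^\infty$, the map $t\mapsto g_k'$ is weakly-$*$ continuous, and $P$ is Lipschitz. For $\tau>0$, the contribution of the index $k$ to $P(t+\tau)-P(t)$ is
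$$-\int\big(g_k(t+\tau)-g_k(t)\big)\p_ym_k(t)+\int g_k'(t+\tau)\big(m_k(t+\tau)-m_k(t)\big).$$
The second term equals $\tau\int g_k'\,\p_tm_k+o(\tau)$. For the first one, we have in $L^1$
$$-\tau\,\p_ym_k(t)=\vr_k(t+\tau)-\vr_k(t)-\tau s_k(t)+o(\tau).$$
By \eqref{w3} with $s=\tau s_k(t)$, the first term is thus at least $-C\tau\|s_k\|_1^2+o(\tau)$. Combining this with \eqref{fixed} and \eqref{e3}, we find that almost everywhere
$$P'\ge-10E(\varphi)-o(1)+(1-C\delta)(K+U)-C\delta Y .$$
We integrate twice, using $Z\le TY$ and \eqref{Sp}. This gives
\begin{equation}\label{low}
S(t)-S(0)\ge tP(0)-5t^2E(\varphi)+\tfrac12Z-o(1)-C\delta J .
\end{equation}

\textbf{Step 4:} conclusion. By \eqref{w4} and \eqref{m3},
$$S(t)-S(0)\le V(\varphi)+3c_\mu\big(M(t)^3-M(0)^3\big)\le V(\varphi)+C\delta(1+J).$$
Also by \eqref{w4},
$$|P(0)|\le\sum_k2\|\p_k\varphi_R\|_2\cdot2\|x_k\varphi_R\|_2\le4\sqrt{V(\varphi)K(\varphi)}+o(1).$$
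Since $\delta=1/\log R$, inequality \eqref{log} shows that $\delta J=o(1)(1+Z)$. As $E(\varphi)<0$, \eqref{low} becomes
$$\tfrac14Z(t)\le\mathcal Q_\varphi(t)+o(1),\qquad t\le T_1 .$$
Hence $Z$ is bounded, $\delta J=o(1)$, and $M(t)=M(\varphi)+o(1)$ by \eqref{m3}. It follows that $T_1=T$ for large $R$. At $t=T$ the right side is negative, which is a contradiction.

\subsection{The case of dimension two}

The equation is now mass-critical, and the virial identity gives no control of $K+U$. We use instead the conservation laws of $w=b+v$ relative to $b$. The function $w$ satisfies $i\p_tw+\Delta w+|w|^2w=f_0$.

\textbf{Step 1:} the weight. Let $p$ be the smallest even integer larger than $10\log R$ and let $r_0=p^2$. Then $\delta\lesssim p^{-7}$. Let $\Psi$ be smooth and nondecreasing, with $\Psi(s)=s$ for $s\le1/2$ and $\Psi(s)=1$ for $s\ge2$. With $r=|x|$, define the radial functions
$$\vartheta=\Psi\big((r/r_0)^p\big),\qquad a(r)=\int_0^r2s\,(1-\vartheta(s))\,ds .$$
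For $r\ge2r_0$ we have $\vartheta=1$, and $a$ is equal to a constant $a_\infty$. Moreover $c\min(r,r_0)^2\le a\le\min(r,2r_0)^2$ and $|\nabla a|\le2r$. The eigenvalues of $2I-\nabla^2a$ are $2\vartheta$ and $2\vartheta+2r\vartheta'$, and $0\le r\vartheta'\lesssim p\vartheta$. Thus
\begin{equation}\label{wa}
2\vartheta I\le2I-\nabla^2a\le Cp\vartheta I,\qquad|\nabla^3a|\lesssim1,\qquad|\Delta^2a|\lesssim p^{-1}.
\end{equation}

Let $C_0=V(\varphi)+4T\sqrt{V(\varphi)K(\varphi)}+1$. Let $T_1$ be the largest time in $[0,T]$ up to which
$$M\le M(\varphi)+1\qquad\text{and}\qquad\int a|v|^2\le C_0 .$$
We work on $[0,T_1]$ and set
$$K_\vartheta=\int\vartheta|\nabla v|^2,\qquad Z(t)=\int_0^t(t-\tau)K_\vartheta\,d\tau .$$
The mass of $v$ outside $B_{r_0/4}$ is $O(p^{-4})$. Let $\chi$ be a cutoff which equals $0$ on $B_{r_0/4}$ and $1$ outside $B_{r_0/2}$. Then $|\nabla(\chi\vartheta^{1/2})|\lesssim1$. We apply the inequality $\|F\|_2\lesssim\|\nabla F\|_1$ to $F=\chi\vartheta^{1/2}|v|^2$. On $B_{r_0/2}$ we use $\vartheta\le2^{-p}\le R^{-6}$ and $U\le R^4$. This gives
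\begin{equation}\label{gn}
\int\vartheta|v|^4\lesssim p^{-4}(1+K_\vartheta).
\end{equation}

\textbf{Step 2:} the terms which are linear in $v$. Let $\zeta$ be a cutoff which equals $0$ on $B_{2r_0}$ and $1$ outside $B_{3r_0}$. Both $z=ib$ and $z=\p_tb$ are $O(\delta)$ in $C^2$ and solve the linearized equation
$$i\p_tz+\Delta z+2|b|^2z+b^2\bar z=0 .$$
Let $L_z=\im\int\zeta\bar zv$ and $N_2=N(b,v)-2|b|^2v-b^2\bar v$. Then
$$L_z'=\re\int v\,(2\nabla\zeta\cdot\nabla\bar z+\bar z\Delta\zeta)+\re\int\zeta\bar z\,(N_2-f_0).$$
We have $|N_2|\lesssim|v|^2+|v|^3$, and $\int\zeta|v|^3\lesssim1+K_\vartheta^{1/2}$ by \eqref{gn}. With \eqref{err} we get $|L_z'|\lesssim\delta(1+K_\vartheta^{1/2})$. Since $L_z(0)=O(\delta)$, inequality \eqref{log} gives
\begin{equation}\label{Lz}
|L_z(t)|\lesssim\delta\,p^{1/2}(1+Z(t))^{1/2}.
\end{equation}

\textbf{Step 3:} the relative virial. Define
$$\mathcal M=\int(|w|^2-|b|^2),\qquad\mathcal V=\int a\,(|w|^2-|b|^2),\qquad P=\int\nabla a\cdot\big(j(w)-j(b)\big),$$
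$$\mathcal E=\int\Big(|\nabla w|^2-\tfrac12|w|^4-|\nabla b|^2+\tfrac12|b|^4\Big).$$
All the integrands have compact support. We have $\mathcal E'=-2\re\int f_0\,\p_t\bar w$. By \eqref{mass} and \eqref{err}, the quantities $\mathcal M'$, $\mathcal E'$ and $\mathcal V'-P$ are $o(1)$. Hence $\mathcal M=M(\varphi)+o(1)$ and $\mathcal E=E(\varphi)+o(1)$. Also
$$\mathcal V(0)\le V(\varphi)+o(1),\qquad|P(0)|\le4\sqrt{V(\varphi)K(\varphi)}+o(1).$$

Since $f_0$ vanishes on the support of $\nabla a$, \eqref{mom} gives
$$P'=8\mathcal E+\int\big(D(w)-D(b)\big),$$
where
$$D(w)=-4(2I-\nabla^2a)(\nabla w,\nabla\bar w)+(4-\Delta a)|w|^4-\Delta^2a\,|w|^2 .$$
We expand $D(b+v)-D(b)$ in powers of $v$. By \eqref{wa} and \eqref{gn}, the terms of degree at least two contribute at most
$$-8K_\vartheta+Cp\int\vartheta\,(|v|^4+\delta^2|v|^2)+Cp^{-1}\le-K_\vartheta+o(1).$$
In the terms of degree one we integrate by parts to remove the derivative from $v$. Outside $B_{2r_0}$ the resulting integrand is
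$$16\re\big((\Delta\bar b+|b|^2\bar b)v\big)=-16\im(\p_t\bar b\,v).$$
Inside $B_{3r_0}$ it is $O(p\delta|v|)$. These terms thus contribute $-16L_{\p_tb}+O(\delta p^3)$. Using \eqref{Lz} and integrating twice, we obtain
\begin{equation}\label{V2}
\mathcal V(t)+Z(t)\le\mathcal Q_\varphi(t)+o(1)(1+Z(t)).
\end{equation}

\textbf{Step 4:} conclusion. We have $\re\int\zeta\bar bv=-L_{ib}$ and $\|b\|_{L^2(B_{3r_0})}\lesssim\delta p^2$. Therefore
$$M=\mathcal M+2L_{ib}+O(\delta p^2),\qquad\int a|v|^2=\mathcal V+2a_\infty L_{ib}+O(\delta p^6).$$
Recall that $a_\infty\lesssim p^4$ and $\delta\lesssim p^{-7}$. By \eqref{Lz} and \eqref{V2},
$$\int a|v|^2+\tfrac12Z(t)\le\mathcal Q_\varphi(t)+o(1),\qquad t\le T_1 .$$
Hence $Z$ is bounded, $M=M(\varphi)+o(1)$, and $\int a|v|^2\le C_0-1+o(1)$. It follows that $T_1=T$ for large $R$, and we reach a contradiction at $t=T$. This completes the proof of Theorem \ref{t1}.\qed

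\begin{rmrk}
The background is only required to be logarithmically small, while the amplitude reached is a power of $R$. This gap is what makes the theorem applicable to Gaussian fields. The exponents $q$ and $1/5$ have not been optimized.
\end{rmrk}

\section{Non-existence of local solutions}\label{s4}

\begin{thrm}\label{t2}
Let $\alpha>0$ and let $\kappa$ satisfy \eqref{kappa}. Suppose that
\begin{equation}\label{spec}
n(\xi)\ge c\exp(-|\xi|^\sigma)\quad\text{for some }c>0\text{ and }0<\sigma<\frac2{2q+1}.
\end{equation}
Then the following holds almost surely. For every $T>0$, every classical solution $u$ of \eqref{nls} on $[0,T]\times\R^d$ with $u(0)=\sqrt\alpha\,G$ satisfies, for all $N$,
$$\lim_{L\to\infty}\ (\log L)^{-N}\sup_{t\le T}\|u(t)\|_{C^3(B_L)}=\infty .$$
In particular there is no local solution with polylogarithmic growth. If moreover $n(\xi)\ge c\langle\xi\rangle^{-2s}$, then $(\log L)^N$ may be replaced by $\exp((\log L)^\gamma)$ for every $\gamma<1/(s(2q+1))$.
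\end{thrm}

\begin{proof}
\textbf{Step 1:} a narrow bump. Fix $\varphi$ with $\hat\varphi\in C_c^\infty(B_1)$ and $\mathcal Q_\varphi(1)<0$. For large $R$ let
$$\lambda=c_1(\log R)^{-q-1/2}\le1,$$
where $c_1$ is such that $\lambda\sqrt\alpha\,C_1(\log2R)^{1/2}\le(\log R)^{-q}$, with $C_1$ as in Lemma \ref{l2}. Since $\hat\kappa$ does not vanish, there is $h\in L^2$ with $\sqrt\alpha\,\kappa*h=\lambda^{-1}\varphi(\cdot/\lambda)$. By Plancherel's identity,
\begin{equation}\label{cost}
\|h\|_2^2\le\alpha^{-1}\lambda^{d-2}M(\varphi)\sup_{|\xi|\le1/\lambda}\frac1{n(\xi)}.
\end{equation}

Suppose that $R\le L^{1/2}$ and $\|h\|_2^2\le\frac12\log L$, and consider the event of Lemma \ref{l2} with $r=R$. Let $y$ be the point which it provides, and let $u$ be a classical solution on $[0,T]\times\R^d$ with $T\ge\lambda^2$. The function
$$\tilde u(t,x)=\lambda\,u(\lambda^2t,y+\lambda x)$$
is a classical solution on $[0,1]\times B_R$, and $\|\tilde u(0)-\varphi\|_{C^8(B_R)}\le(\log R)^{-q}$. Theorem \ref{t1} applies to it. Since $\lambda\le1$ and $Q_L\subset B_L$, we obtain
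\begin{equation}\label{big}
\sup_{t\le\lambda^2}\|u(t)\|_{C^3(B_L)}>R^{1/5}.
\end{equation}

\textbf{Step 2:} the choice of $R$. Fix an integer $N$ and take $R=(\log L)^{5N+5}$. By \eqref{spec} and \eqref{cost},
$$\|h\|_2^2\le C\exp\big(C(\log\log L)^{\sigma(q+1/2)}\big)=o(\log L),$$
because $\sigma(q+1/2)<1$. Step 1 thus applies for large $L$, and $\lambda$ tends to zero. By the Borel--Cantelli lemma, almost surely the event of Lemma \ref{l2} occurs for all large $L=2^m$. These events do not depend on $T$ or on $u$. The first statement follows from \eqref{big} and from the monotonicity of its left side in $L$.

For the second statement, take $\log R=(\log L)^{\gamma'}$, where $\gamma'$ is rational and $\gamma<\gamma'<1/(s(2q+1))$. We have $\gamma'<1$, since \eqref{kappa} forces $s\ge10$. Then $R\le L^{1/2}$ for large $L$, and \eqref{cost} gives $\|h\|_2^2\lesssim(\log L)^{\gamma's(2q+1)}=o(\log L)$. We conclude in the same way.
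\end{proof}

\begin{rmrk}
Condition \eqref{spec} reads $\sigma<2/3$ when $d=3$ and $\sigma<2/15$ when $d=2$. The assumptions of the theorem hold for the Mat\'ern fields $\hat\kappa=\langle\xi\rangle^{-s}$ with $s>10+d$. They also hold for the Schwartz function $\hat\kappa=\exp(-\langle\xi\rangle^{1/10})$, which gives a $C^\infty$ field. We do not know whether the theorem is true for compactly supported spectra.
\end{rmrk}

\begin{crllr}
Under the assumptions of Theorem \ref{t2}, let $T>0$ and $\varepsilon>0$. There is no random classical solution on $[0,T]\times\R^d$ with $u(0)=\sqrt\alpha\,G$ such that
$$\sup_{y\in\R^d}\ \E\exp\Big(\sup_{t\le T}\|u(t)\|_{C^3(B(y,1))}^{\varepsilon}\Big)<\infty .$$
\end{crllr}

\begin{proof}
By Markov's inequality and the Borel--Cantelli lemma along $y\in\Z^d$, such a solution would almost surely satisfy $\sup_{t\le T}\|u(t)\|_{C^3(B_L)}=O((\log L)^{1/\varepsilon})$.
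\end{proof}

\section{Applications to wave turbulence}\label{s5}

We now consider \eqref{nls} on the torus of size $L$, with the datum $\sqrt\alpha\,G_L$ defined by \eqref{GL}. This datum belongs to $H^{10}$. There is thus a unique maximal classical solution $u_L$, whose lifespan is denoted by $T_L$. We set
$$X_L(T)=\sup_{t\le T}\|u_L(t)\|_{C^3}\ \text{ if }T<T_L,\qquad X_L(T)=\infty\ \text{ otherwise}.$$
In the next theorem no lower bound is imposed on the spectrum, which may for example have compact support.

\begin{thrm}\label{t3}
Let $\kappa\ne0$ satisfy \eqref{kappa} and let $T>0$. There are positive constants $c$, $C$ and $L_1$ such that, for $L\ge L_1$, each of the following statements holds with probability at least $1-1/L$.
\begin{enumerate}
\item[(i)] If $\alpha\log L\le c$, then $X_L(T)\le C(\alpha\log L)^{1/2}$.
\item[(ii)] If $\alpha\log L\ge C$ and $\alpha\le c$, then $X_L(T)\ge\exp\big(c\,\alpha^{-1/(2q+1)}\big)$.
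\end{enumerate}
\end{thrm}

\begin{proof}
By \eqref{tail}, $\|G_L\|_{C^8}\le C(\log L)^{1/2}$ with probability at least $1-1/L$. Statement (i) then follows from Lemma \ref{l1}.

For (ii), recall that $\hat\kappa$ is continuous and not identically zero. We can therefore choose $\varphi$ with $\mathcal Q_\varphi(T)<0$, such that $\hat\varphi$ is smooth and compactly supported in $\{\hat\kappa\ne0\}$. Then $\varphi=\sqrt\alpha\,\kappa*h$ with $\|h\|_2^2=C_\varphi/\alpha$. Define $R$ by
$$\log R=c_2\,\alpha^{-1/(2q+1)},$$
with $c_2$ so small that $\sqrt\alpha\,C_1(\log2R)^{1/2}\le(\log R)^{-q}$ when $R\ge2$. If $\alpha$ is small, then $R\ge R_0$. If moreover $\alpha\log L$ is large, then $\|h\|_2^2\le\frac12\log L$ and $R\le L^{1/2}$. By Lemma \ref{l2}, with probability at least $1-1/L$, a translate of $u_L(0)$ satisfies the assumption of Theorem \ref{t1}. Hence either $T_L\le T$ or $X_L(T)>R^{1/5}$.
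\end{proof}

In dimension three, for instance, take $\alpha=\beta/\log L$. If $\beta$ is small, the solution remains of size at most $C\sqrt\beta$ on $[0,T]$. If $\beta$ is large, it blows up or its norm reaches $\exp(c(\log L/\beta)^{1/3})$, although the initial norm is only $O(\sqrt\beta)$. This happens at times of order one, long before the kinetic time $\alpha^{-2}$. The scaling laws $\alpha=L^{-\gamma}$ of \cite{DH} all lie on the first side of the transition.

\begin{rmrk}
Lemma \ref{l2} holds for $G_L$, so the proof of Theorem \ref{t2} applies on the torus without change. Under \eqref{spec}, for every fixed $\alpha>0$, $T>0$ and $N$, the quantity $(\log L)^{-N}X_L(T)$ tends to infinity in probability as $L\to\infty$. It remains open whether $T_L$ itself tends to zero.
\end{rmrk}

\end{document}
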